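\documentclass[twoside]{article}

\usepackage{amsmath,amsthm,amssymb,latexsym}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ap}{{\operatorname{AP}}}
\newcommand{\wap}{{\operatorname{WAP}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Products of weakly almost periodic functionals on the Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the weakly almost periodic functionals on the predual of a Hopf von Neumann algebra need not form an algebra, even for the Fourier algebra $A(G)$ of $SU(2)$ or of a free group. If $\wap(A(G))$ is an algebra, then the locally compact group $G$ has an open abelian subgroup. By a theorem of Hu, this settles the question for all amenable groups. We also show that $G$ must be amenable, unless an open subgroup of $G$ has an infinite discrete quotient with Arens regular Fourier algebra. No such discrete group is known, and any that existed would be a true exception.
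\end{abstract}

\section{Introduction}

A functional $T$ on a Banach algebra $\mc A$ is \emph{weakly almost periodic} if the orbit map
\[ R_T:\mc A\rightarrow\mc A^*, \quad a\mapsto a\cdot T \qquad (a\in\mc A), \]
is weakly compact, and is \emph{almost periodic} if $R_T$ is compact. These functionals form closed subspaces $\wap(\mc A)$ and $\ap(\mc A)$ of $\mc A^*$. When $\mc A$ is the predual of a Hopf von Neumann algebra $\mc M$, both subspaces are self-adjoint and unital, so they are C$^*$-algebras as soon as they are closed under products. Daws proved in \cite{daws} that this is so when $\mc M$ is commutative. Runde extended the theorem to subhomogeneous $\mc M$ in \cite{runde}, and asked whether it holds in general. Natural C$^*$-algebras inside $\wap(\mc M_*)$ have since been studied in \cite{dawsnc} and \cite{fkv}.

The oldest case of the question is that of the Fourier algebra $A(G)$ of a locally compact group, where $\mc M$ is the group von Neumann algebra $VN(G)$. The space $\wap(A(G))$ goes back to Dunkl and Ramirez, \cite{dr}, and Granirer, \cite{gran}. Runde's theorem applies when $G$ is virtually abelian. More generally, Hu showed in \cite{hu} that $\wap(A(G))$ is a C$^*$-algebra whenever
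\begin{equation}\label{hucond}
G \text{ is amenable and has an open abelian subgroup.} \tag{$*$}
\end{equation}
To our knowledge, no group was known for which $\wap(A(G))$ fails to be an algebra.

In this paper we prove a converse to Hu's theorem. Suppose that $\wap(A(G))$ is an algebra. We show, with no further hypothesis, that $G$ has an open abelian subgroup. Thus a compact $G$ is virtually abelian, and a connected $G$ is abelian. We then show that $G$ is amenable, apart from one possibility. Recall that $A(\Gamma)$ is \emph{Arens regular} when $\wap(A(\Gamma))$ is the whole of $VN(\Gamma)$, in which case it is trivially an algebra. This forces $\Gamma$ to be discrete with no infinite amenable subgroup, see \cite{lw} and \cite{forrest}, but whether $\Gamma$ can be infinite is an open problem, see \cite[Section~5]{lu}. We do not solve that problem. We show that it is the only obstruction: either $G$ satisfies \eqref{hucond}, or an open subgroup of $G$ has such an infinite $\Gamma$ as a quotient. Groups containing a discrete copy of the free group $\mathbb F_2$ are settled outright.

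Both halves of the proof use one idea. Moving the range of an operator $T$ by an isometry does not change $T^*T$, but can make $R_T$ much smaller. Daws used this in \cite[Section~3]{dawsnc} to show that the elements of $\mc B(\ell^2)\overline\otimes\mc B(\ell^2)$ with weakly compact slice maps do not form an algebra. The difficulty is to find such isometries inside $VN(G)$. If there is no open abelian subgroup, we find operators supported near the identity whose translates have almost orthogonal ranges, and we average over the translates. In the non-amenable case, we use the top of the spectrum of a random walk to find projections on which every pointwise product of two normal states is small.

After some preliminaries on Fourier algebras, we carry out these two constructions in Sections~\ref{sec:local} and~\ref{sec:nonamen}, which are independent of each other. Section~\ref{sec:main} combines them into the main result, Theorem~\ref{main}, and draws the consequences, including one for almost periodic functionals.

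We write $\ip{\cdot}{\cdot}$ for bilinear dual pairings and $(\cdot|\cdot)$ for inner products. The identity of a group is $e$, the identity component of $G$ is $G_0$, and $\delta_s$ is the point mass at $s$. Convolution is written as juxtaposition.

\section{Fourier algebras}

For the following facts, see \cite{eymard} or \cite{kl}. The left regular representation $\lambda$ of $G$ generates $C^*_r(G)$ and $VN(G)$, and the coproduct on $VN(G)$ is given by $\Delta(\lambda(s))=\lambda(s)\otimes\lambda(s)$. Each $u\in A(G)=VN(G)_*$ has the form $u(s)=(\lambda(s)\xi|\eta)$ with $\|u\|=\|\xi\|\|\eta\|$, and the normal states are the functions $\omega_\xi(s)=(\lambda(s)\xi|\xi)$ with $\|\xi\|=1$. Under the pointwise product, $A(G)$ is an ideal in $B(G)=C^*(G)^*$. So $B(G)$ acts contractively on $VN(G)$ and on $C^*(G)$ by $\ip{u\cdot T}{v}=\ip{T}{uv}$. For $f\in L^1(G)$, the element $u\cdot f$ is the pointwise product.

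\begin{lemma}\label{basic}
Let $G$ be a locally compact group.
\begin{enumerate}
\item $C^*_r(G)\subseteq\wap(A(G))$, and if $G$ is discrete, then $C^*_r(G)\subseteq\ap(A(G))$.
\item If $H$ is a closed subgroup, then $VN(H)$ is a subalgebra of $VN(G)$, and $\wap(A(H))=VN(H)\cap\wap(A(G))$. The same holds for $\ap$.
\item Let $S\in VN(G)$, and suppose that there are normal states $v_n$ such that $v_n\cdot S-(-1)^n1\rightarrow0$ weak$^*$. Then $S\notin\wap(A(G))$.
\item Given $u\in B(G)$, $s\in G$ and $\epsilon>0$, there is a neighbourhood $V$ of $s$ such that $\|u\cdot f-u(s)f\|\leq\epsilon\|f\|$, in the norm of $C^*(G)$, for all $f\in L^1(G)$ supported in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard. For (1), if $f\in C_c(G)$, then $R_{\lambda(f)}$ factors through $L^2(G,|f|\,ds)$, which is finite-dimensional when $G$ is discrete. For (2), Herz's theorem, \cite{herz}, says that the restriction map $r:A(G)\rightarrow A(H)$ is a metric surjection. Its adjoint is an injective $*$-homomorphism, and $R_{r^*(T)}=r^*R_Tr$.

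For (3), by \cite{renaud} there is a state $m$ of $VN(G)$ with $m(v\cdot S)=m(S)$ for all normal states $v$. If $R_S$ were weakly compact, then $v_{2n}\cdot S\rightarrow1$ and $v_{2n+1}\cdot S\rightarrow-1$ weakly, so that $1=m(S)=-1$.

For (4), pick $\phi\in A(G)$ equal to $1$ near $s$. As points are sets of synthesis, \cite{eymard}, $(u-u(s))\phi$ is within $\epsilon$ of a function vanishing near $s$. So $u-u(s)$ agrees near $s$ with an element of $A(G)$ of norm at most $\epsilon$.
\end{proof}

We shall also use Grothendieck's criterion: $T\in\wap(A(G))$ if and only if, for all bounded sequences $(u_i)$ and $(v_k)$ in $A(G)$, the two iterated limits of $\ip{T}{u_iv_k}$ agree whenever both exist.

\section{Groups with no open abelian subgroup}\label{sec:local}

Throughout this section, the norm of a measure on a group $H$ is its norm as a multiplier of $C^*(H)$, unless a subscript says otherwise. Condition (b) below is modelled on Kishimoto's condition for outer automorphisms, \cite{kish}.

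\begin{definition}
Let $H$ be a second countable locally compact group, let $\iota:H\rightarrow G$ be a continuous homomorphism, and let $\pi=\lambda\circ\iota$. We call $\iota$ \emph{admissible} if there is a Haar null Borel set $Z\subseteq H$ such that, for each finite $E\subseteq H\setminus Z$, some sequence $(x_k)$ in $C_c(H)$ satisfies:
\begin{enumerate}
\item[(a)] the supports of the $x_k$ shrink to $e$, $\|x_k\|=1$, and $\|\pi(x_k)\|\rightarrow1$;
\item[(b)] $\|x_k^*\delta_sx_k\|\rightarrow0$ for each $s\in E$;
\item[(c)] $\|x_ky\|+\|yx_k\|\rightarrow0$ for each $y\in C^*(H)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{core}
If there is an admissible homomorphism into $G$, then $\wap(A(G))$ is not an algebra.
\end{proposition}
\begin{proof}
Let $U$ be a relatively compact open neighbourhood of $e$ in $H$, let $\mu$ be left Haar measure restricted to $U$ and normalised, and let $(w_j)$ be a dense sequence in $A(H)$. Choose $s_1,s_2,\ldots\in U$ such that $s_i^{-1}s_l\notin Z$ for $i\neq l$, and
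\[ \frac1n\sum_{i\leq n}|w_j(s_i)|^2\rightarrow\|w_j\|_{L^2(\mu)}^2 \qquad (j\geq1). \]
An independent sequence with law $\mu$ has these properties almost surely. For $u\in B(H)$, set $b_n(u)=n^{-1/2}\sum_{i\leq n}u(s_i)\delta_{s_i}$.

By admissibility and Lemma~\ref{basic}(4), we can inductively choose $x_n\in C_c(U)$ satisfying (a) and
\begin{align}
\|x_n^*\delta_{s_i^{-1}s_l}x_n\| &\leq n^{-2} && (i,l\leq n,\ i\neq l), \label{e1}\\
\|x_k^*\delta_{s_i^{-1}s_l}x_n\|,\ \|x_kx_n^*\| &\leq 16^{-n}/n && (k<n,\ i,l\leq n), \label{e2}\\
\|w_j\cdot(b_n(1)x_n)-b_n(w_j)x_n\| &\leq 2^{-n} && (j\leq n). \label{e3}
\end{align}
Put $t_n(u)=b_n(u)x_n$ and $t_n=t_n(1)$. Expanding $t_n(u)^*t_n(u)$ and using \eqref{e1} gives
\begin{equation}\label{e4}
\|t_n(u)\|^2\leq\Big(1+\frac1n\Big)\frac1n\sum_{i\leq n}|u(s_i)|^2, \qquad
\|t_n^*t_n-x_n^*x_n\|\leq\frac1n.
\end{equation}
By \eqref{e2}, for $k\neq n$,
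\begin{equation}\label{e5}
\|t_k(u)^*t_n(u)\|,\ \|t_k(u)t_n(u)^*\|\leq4^{-k-n}\|u\|_\infty^2, \qquad \|t_kx_n^*\|\leq4^{-k-n}.
\end{equation}
The Cotlar--Stein lemma, \cite[Chapter~VII]{stein}, says that a finite family of operators with $\|a_k^*a_n\|,\|a_ka_n^*\|\leq\gamma_{kn}^2$ satisfies $\|\sum a_n\|\leq\max_k\sum_n\gamma_{kn}$. Applying it to unimodular multiples of the $t_n(u)$, we get
\begin{equation}\label{e6}
\sum_{n\geq N}|\ip{t_n(u)}{v}|\leq\Big(\sup_{n\geq N}\|t_n(u)\|+2^{-N}\|u\|_\infty\Big)\|v\| \qquad (u,v\in B(H)).
\end{equation}
So, for any sequence of signs $\alpha=(\alpha_n)$, we may define $\Phi\in B(H)^*$ and $T_\alpha\in VN(G)$ by
\[ \Phi(v)=\sum_n\alpha_n\ip{t_n}{v}, \qquad T_\alpha=\sum_n\alpha_n\pi(t_n). \]
The second sum converges weak$^*$, and $\ip{T_\alpha}{u}=\Phi(u\circ\iota)$ for $u\in A(G)$.

We claim that if $(v_k)$ is a weak$^*$-null sequence in $B(H)$, bounded by $C$, then
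\begin{equation}\label{e7}
\limsup_k|\Phi(uv_k)|\leq C\|u\|_{L^2(\mu)} \qquad (u\in B(H)).
\end{equation}
First let $u=w_j$ and $N\geq j$. Each term $\ip{u\cdot t_n}{v_k}$ tends to $0$ as $k\rightarrow\infty$. So, by \eqref{e3} and \eqref{e6}, the left side of \eqref{e7} is at most
\[ C\Big(\sup_{n\geq N}\|t_n(u)\|+2^{-N}\|u\|_\infty+2^{1-N}\Big). \]
Letting $N\rightarrow\infty$ and using \eqref{e4} gives \eqref{e7} for $w_j$, and hence for all $u\in A(H)$. Neither side changes if $u\in B(H)$ is multiplied by an element of $A(H)$ which equals $1$ on $U^2$, so the claim follows.

Now let $(u_i)$ and $(v_k)$ be bounded in $B(H)$, and suppose that both iterated limits of $\Phi(u_iv_k)$ exist. As $C^*(H)$ is separable, we may pass to subsequences so that $u_i\rightarrow u$ and $v_k\rightarrow v$ weak$^*$, and so that $\Phi(u_iv)$ and $\Phi(uv_k)$ converge. Subtracting $u$ from $u_i$ and $v$ from $v_k$ changes both iterated limits by the same amount, so we may suppose that $u=v=0$. As $L^2(\mu)\subseteq L^1(H)$, the sequence $(u_i)$ is then weakly null in $L^2(\mu)$. Hence every tail of it has convex combinations of arbitrarily small $L^2(\mu)$ norm. Applying \eqref{e7} to these shows that $\lim_i\lim_k\Phi(u_iv_k)=0$. By symmetry, the other iterated limit is also $0$. Grothendieck's criterion now shows that $T_\alpha\in\wap(A(G))$.

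Let $T_1$ correspond to the constant sequence $1$, let $\alpha_n=(-1)^n$, and let $S=T_1^*T_\alpha$. It remains to show that $S\notin\wap(A(G))$. Put $y_n=\pi(x_n^*x_n)$, a positive contraction. By \eqref{e4} and \eqref{e5},
\[ \|T_\alpha y_n-(-1)^n\pi(t_n)y_n\|\rightarrow0, \qquad \|T_1^*\pi(t_n)-y_n\|\rightarrow0, \]
and so $\|Sy_n-(-1)^ny_n^2\|\rightarrow0$. By (a), there are normal states $v_n$ with $\ip{y_n}{v_n}\rightarrow1$. Let $u$ be any normal state, and write $uv_n=\omega_{\zeta_n}$. Lemma~\ref{basic}(4), applied to $u\circ\iota$ at $e$, gives $\|u\cdot y_n-y_n\|\rightarrow0$. Thus $(y_n\zeta_n|\zeta_n)\rightarrow1$, so that $\|y_n\zeta_n-\zeta_n\|\rightarrow0$, and hence
\[ \ip{v_n\cdot S}{u}-(-1)^n=(S\zeta_n|\zeta_n)-(-1)^n\rightarrow0. \]
The normal states span $A(G)$, so Lemma~\ref{basic}(3) completes the proof.
\end{proof}

\subsection{Lie groups and profinite groups}

For Lie groups, the usual semiclassical rescaling reduces admissibility to Fourier analysis on the Lie algebra.

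\begin{lemma}\label{lie}
Let $H$ be a non-abelian connected Lie group, and let $\iota:H\rightarrow G$ be a continuous homomorphism. Suppose that $\pi=\lambda\circ\iota$ contains the regular representation of $H/D$, for some discrete normal subgroup $D$. Then $\iota$ is admissible.
\end{lemma}
\begin{proof}
Let $\mf h$ be the Lie algebra, of dimension $d$, regarded as an additive group. For $f\in L^1(\mf h)$, let $J_k(f)\in M(H)$ be the image of $f(X)\,dX$ under $X\mapsto\exp(X/k)$. The map $J_k$ is contractive and preserves the involution. Also $\delta_sJ_k(f)=J_k(f^s)\delta_s$, where $f^s$ has Fourier transform $\hat f\circ\Ad(s)^*$.

The maps $(X,Y)\mapsto k\log(\exp(X/k)\exp(Y/k))$ converge to addition, with their derivatives, uniformly on compact sets. By a change of variables,
\[ \|J_k(f)J_k(g)-J_k(fg)\|_{M(H)}\rightarrow0 \]
for $f,g\in C_c(\mf h)$, and hence for all $f,g\in L^1(\mf h)$. So $f\mapsto(J_k(f))$ is a $*$-homomorphism into the C$^*$-algebra of bounded sequences of multipliers of $C^*(H)$, modulo null sequences. It follows that $\limsup_k\|J_k(f)\|\leq\|\hat f\|_\infty$.

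For $g\in C_c(\mf h)$ and large $k$, define $g_k\in L^2(H/D)$, supported near the identity, by $g_k(\exp(Y/k)D)=k^{d/2}g(Y)$. Normalise Haar measure to have density $1$ at the identity in exponential coordinates. Then $\|g_k\|_2\rightarrow\|g\|_2$, and for $g,g'\in C_c(\mf h)$,
\[ (\pi(\exp(X/k))g_k|g'_k)\rightarrow\int_{\mf h}g(Y-X)\overline{g'(Y)}\,dY \qquad (X\in\mf h). \]
By dominated convergence, $(\pi(J_k(f))g_k|g_k')\rightarrow(fg|g')$. Convolution by $f$ has norm $\|\hat f\|_\infty$ on $L^2(\mf h)$, so both $\|J_k(f)\|$ and $\|\pi(J_k(f))\|$ tend to $\|\hat f\|_\infty$.

Let $Z=\ker\Ad$. This is a proper closed subgroup of a connected group, so it is null. Given a finite $E\subseteq H\setminus Z$, some non-zero point of $\mf h^*$ is moved by $\Ad(s)^*$ for every $s\in E$. Choose $f\in L^1(\mf h)$ with $\|\hat f\|_\infty=1$ and with $\hat f$ supported in a small neighbourhood of this point. Then $\int f=0$, and $f^*f^s=0$ for $s\in E$. The second identity gives (b) for the sequence $(J_k(f))$. The first gives (c), because for $y\in L^1(H)$ both $J_k(f)y$ and $yJ_k(f)$ tend to $(\int f)y$ in $L^1(H)$.

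Finally, let $f_k(X)=\chi(X/\sqrt k)f(X)$, where $\chi\in C_c(\mf h)$ equals $1$ near $0$. Then $f_k$ is continuous, $\|f_k-f\|_1\rightarrow0$, and the supports of the $J_k(f_k)$ shrink to $e$. So, for large $k$, we may take $x_k=J_k(f_k)/\|J_k(f_k)\|$.
\end{proof}

\begin{lemma}\label{profinite}
Let $H$ be a metrisable profinite subgroup of $G$, and suppose that $H$ has no open abelian subgroup. Then the inclusion of $H$ is admissible.
\end{lemma}
\begin{proof}
Here $\pi$ is isometric on $C^*(H)=C^*_r(H)$, by Lemma~\ref{basic}(2). Let $(H_n)$ be a decreasing base of open normal subgroups. The centraliser of $H_n$ is not open, since its intersection with $H_n$ is abelian, and so it is null. Let $Z$ be the union of these centralisers. For $s\notin Z$, the centraliser of $s$ is not open, and so is null. By Fubini's theorem, the commuting pairs form a null subset of $H\times H$.

Fix a finite $E\subseteq H\setminus Z$ and an integer $k$. For $n>k$, let $F=H_k/H_n$. We identify $\mathbb C[F]=\bigoplus_\rho M_{d_\rho}$ with the $*$-algebra of functions on $H$ which are supported in $H_k$ and constant on cosets of $H_n$. Conjugation by $s\in E$ induces an automorphism $\gamma_s$ of $F$, and of $\mathbb C[F]$. As $n\rightarrow\infty$, the proportion of points of $F$ fixed by $\gamma_s$ tends to $0$. So does the proportion of commuting pairs in $F$, which is $c(F)/|F|$, where $c(F)$ is the number of irreducible representations.

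Choose $\rho$ at random with probability $d_\rho^2/|F|$, and let $p\in M_{d_\rho}$ be the projection onto a uniformly random unit vector $\xi$. If $\gamma_s$ moves the block $M_{d_\rho}$, then $p\gamma_s(p)=0$. Otherwise $\gamma_s$ acts on this block as conjugation by a unitary $U_\rho$, and $\|p\gamma_s(p)\|^2=|(U_\rho\xi|\xi)|^2$ has mean
\[ \frac{|\Tr U_\rho|^2+d_\rho}{d_\rho(d_\rho+1)}. \]
The sum of $|\Tr U_\rho|^2$ over the invariant blocks is the trace of $\gamma_s$ as a linear map on $\mathbb C[F]$, which is the number of its fixed points in $F$. Also $\sum_\rho d_\rho\leq(c(F)|F|)^{1/2}$. Hence
\[ \mathbb E\|p\delta_sp\|^2=\mathbb E\|p\gamma_s(p)\|^2\leq\frac{|\operatorname{Fix}\gamma_s|}{|F|}+\Big(\frac{c(F)}{|F|}\Big)^{1/2}\rightarrow0. \]
The probability that $\rho$ is trivial also tends to $0$. So there is a non-zero projection $x_k$, supported in $H_k$, with $\int x_k=0$ and $\|x_k\delta_sx_k\|\leq1/k$ for all $s\in E$. This gives (a) and (b). If $y$ is locally constant, then $x_ky=yx_k=0$ for large $k$, which gives (c).
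\end{proof}

\subsection{Reduction to these two cases}

\begin{lemma}\label{compact}
Let $K$ be a compact group with $K_0$ abelian, and with no open abelian subgroup. Then $K$ contains a metrisable profinite group with no open abelian subgroup.
\end{lemma}
\begin{proof}
By Lee's theorem, \cite[Theorem~9.41]{hm}, $K=K_0D$ for a profinite subgroup $D$. The dual group $X$ of $K_0$ is torsion-free, and $D$ acts on it with open stabilisers. By Maschke's theorem, $X\otimes\mathbb Q$ is a direct sum of finite-dimensional invariant subspaces $W_i$, on each of which $D$ acts through a finite quotient. Choose an invariant finitely generated subgroup $\Lambda_i\subseteq X\cap W_i$ spanning $W_i$. Let $\Lambda=\bigoplus_i\Lambda_i$, and let $N\subseteq K_0$ be the annihilator of $3\Lambda$. As $X/3\Lambda$ is a torsion group, $N$ is profinite. It is normalised by $D$, so $P=ND$ is a profinite group.

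Suppose that $P$ has an open abelian subgroup $P'$. Let $X'\subseteq X$ be the annihilator of $N\cap P'$. Then $X'/3\Lambda$ is finite, so $X'\cap\Lambda_i=3\Lambda_i$ for all but finitely many $i$. For $d\in D\cap P'$ and $\chi\in X$, we have $d\chi-\chi\in X'$. So, for these $i$, the group $D\cap P'$ acts trivially on $\Lambda_i/3\Lambda_i$. By Minkowski's lemma, an integer matrix of finite order which is congruent to the identity modulo $3$ is the identity, so $D\cap P'$ acts trivially on these $W_i$. Hence some open subgroup $D'$ of $D$ acts trivially on every $W_i$, and so centralises $K_0$. Then $K_0(D'\cap P')$ is a closed abelian subgroup of finite index in $K$, a contradiction.

We can therefore choose a decreasing sequence $(P_n)$ of open normal subgroups of $P$ with each $P_n/P_{n+1}$ non-abelian. Then $Q=P/\bigcap_nP_n$ is metrisable and has no open abelian subgroup. The free profinite group on a countable set converging to $1$ is metrisable, is projective, and maps onto $Q$; see \cite[Sections~2.6, 3.3 and~7.6]{rz}. Lift this surjection to a homomorphism into $P$. The image is metrisable and maps onto $Q$, so it has no open abelian subgroup.
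\end{proof}

\begin{theorem}\label{local}
If $G$ has no open abelian subgroup, then $\wap(A(G))$ is not an algebra.
\end{theorem}
\begin{proof}
We use the local splitting theorem of Iwasawa and Glu\v skov, see \cite{glu} and \cite{hmsplit}. It says that each neighbourhood of $e$ contains a compact subgroup $K$ for which there are a connected Lie group $H$ and a continuous homomorphism $\iota:H\rightarrow G$, such that $(h,k)\mapsto\iota(h)k$ is an open homomorphism $H\times K\rightarrow G$ with discrete kernel. Its image $G_1$ is an open subgroup, $D=\iota^{-1}(K)$ is discrete, and $G_1/K\cong H/D$. As $L^2(G_1/K)\subseteq L^2(G)$, the representation $\lambda\circ\iota$ contains the regular representation of $H/D$.

If some such $H$ is non-abelian, then $\iota$ is admissible, by Lemma~\ref{lie}. Otherwise, the commutators of $G_0$ lie in arbitrarily small subgroups $K$, so $G_0$ is abelian. Fix one splitting. Then $K_0$ is abelian, and $K$ has no open abelian subgroup $K'$, as $\iota(H)K'$ would be open and abelian in $G$. So Lemmas~\ref{compact} and~\ref{profinite} give an admissible homomorphism. In both cases Proposition~\ref{core} applies.
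\end{proof}

\section{Non-amenable groups}\label{sec:nonamen}

For $T\in VN(G)$, define
\[ \beta(T)=\sup_{u,v}\ip{TT^*}{uv}^{1/2}=\sup_{\xi,\eta}\|\Delta(T)^*(\xi\otimes\eta)\|, \]
where $u,v$ run over the normal states, and $\xi,\eta$ over the unit vectors of $L^2(G)$. The second formula shows that $\beta$ is a seminorm, and that
\begin{equation}\label{beta}
\|R_T\|\leq\beta(T)\leq\|T\|, \qquad \beta(TS)\leq\beta(T)\|S\|, \qquad \beta(\lambda(f)T)\leq\|f\|_1\beta(T),
\end{equation}
for $S\in VN(G)$ and $f\in L^1(G)$. The last inequality holds because each $\lambda(s)\otimes\lambda(s)$ preserves elementary tensors.

Our first aim is to show that, for a countable non-amenable group $\Gamma$, the seminorm $\beta$ is not equivalent to the norm. Call a unitary representation of $\Gamma$ \emph{tempered} if it is weakly contained in $\lambda$. If $\sigma$ is tempered, then so is $\sigma\otimes\sigma$. A \emph{Koopman representation} is one of the form
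\[ (\sigma(s)\xi)(x)=\Big(\frac{ds_*m}{dm}(x)\Big)^{1/2}\xi(s^{-1}x) \qquad (\xi\in L^2(X,m)), \]
for a non-singular action of $\Gamma$ on a standard probability space $(X,m)$. We ignore null sets throughout.

\begin{lemma}\label{limit}
Let $f_n\in\ell^1(\Gamma)$ be such that the operators $\lambda(f_nf_n^*)$ decrease. Then there are a tempered Koopman representation $\sigma$ and unit vectors $\xi,\eta$ with
\[ \lim_n\beta(\lambda(f_n))\leq\|(\sigma\otimes\sigma)(f_j)^*(\xi\otimes\eta)\| \qquad (j\geq1). \]
\end{lemma}
\begin{proof}
Choose unit vectors $\xi_n,\eta_n\in\ell^2(\Gamma)$ such that
\[ \sum_s(f_jf_j^*)(s)\,\omega_{\xi_n}(s)\,\omega_{\eta_n}(s)\geq\beta(\lambda(f_n))^2-1/n \]
for $j=n$, and hence for all $j\leq n$. Let $\xi,\eta$ be the classes of these sequences in an ultrapower of $\ell^2(\Gamma)$. The representation of $\Gamma$ on the ultrapower is tempered, and acts by lattice automorphisms. The closed invariant complex sublattice generated by $\xi$ and $\eta$ is separable. By Kakutani's theorem, \cite[Theorem~1.b.2]{lt}, it is $L^2(X,m)$ for a standard probability space. Unitary lattice automorphisms of $L^2(X,m)$ come from non-singular transformations, so the representation $\sigma$ on this sublattice is a Koopman representation. Now take the limit in $n$ along the ultrafilter.
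\end{proof}

Fix a strictly positive $\nu\in\ell^1(\Gamma)$ with $\|\lambda(\nu)\|=1$, and let $a=\nu^*\nu$. In any tempered representation, $a$ acts as a positive contraction, so $a^n$ converges strongly to the projection onto the vectors fixed by $a$. If the representation also preserves pointwise positivity, then the modulus of a fixed vector is again fixed.

\begin{lemma}\label{atom}
Let $\sigma$ be a tempered Koopman representation such that $(\sigma\otimes\sigma)(a)$ has a non-zero fixed vector. Then there is a subgroup $L$ of $\Gamma$ such that the representation $\varpi$ on $\ell^2(\Gamma/L)$ is tempered, and $\varpi(a)$ fixes a strictly positive unit vector $h$ for which
\begin{equation}\label{stab}
L=\{s\in\Gamma: h(tsL)=h(tL)\ (t\in\Gamma)\}.
\end{equation}
\end{lemma}
\begin{proof}
Taking the modulus and symmetrising, we obtain a fixed unit vector $F\in L^2(X\times X)$ with $F(x,y)=F(y,x)\geq0$. Let $\zeta(x)=\|F(x,\cdot)\|_2$ and $F_s=(\sigma\otimes\sigma)(s)F$. Then $\|F_s(x,\cdot)\|_2=(\sigma(s)\zeta)(x)$, so the Cauchy--Schwarz inequality in the second variable gives
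\[ 1=\sum_sa(s)(F_s|F)\leq\sum_sa(s)(\sigma(s)\zeta|\zeta)\leq1. \]
Hence $\sigma(a)\zeta=\zeta$. As $a$ is strictly positive, the support of $\zeta$ is invariant, and we may suppose that it is all of $X$. Equality holds in the Cauchy--Schwarz inequality for every $s$, so
\[ F_s(x,y)=r_s(x)F(x,y), \qquad\text{where } r_s=\frac{\sigma(s)\zeta}{\zeta}>0. \]
Thus $\Omega=\{F>0\}$ is invariant, and by symmetry, $r_s(x)=r_s(y)$ on $\Omega$.

Let $\mc D$ be the $\sigma$-algebra of measurable sets $Y\subseteq X$ with $1_Y(x)=1_Y(y)$ on $\Omega$. It is invariant, and each $r_s$ is $\mc D$-measurable. If $\mc D$ had no atom, then for every $n$ we could partition $X$ into sets $Y_1,\ldots,Y_n\in\mc D$ of measure $1/n$. Then $\Omega\subseteq\bigcup_iY_i\times Y_i$ would have measure at most $1/n$, which is impossible.

So $\mc D$ has an atom $w_0$, say with stabiliser $L_0$. Its orbit $W\cong\Gamma/L_0$ consists of disjoint atoms. For $w\in W$, let $h(w)=\|1_w\zeta\|_2$ and $e_w=1_w\zeta/h(w)$. As $r_s$ is constant on each atom, $\sigma(s)e_w=e_{sw}$. So $\ell^2(\Gamma/L_0)$ is a subrepresentation of $\sigma$. The vector $h$ corresponds to the restriction of $\zeta$ to an invariant set, and so is fixed by $a$.

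Let $L=\{s: h(tsL_0)=h(tL_0)\ (t\in\Gamma)\}$, a subgroup containing $L_0$. As $h$ is square-summable and constant on $L/L_0$, this set is finite. So $\ell^2(\Gamma/L)$ embeds in $\ell^2(\Gamma/L_0)$ as a subrepresentation containing $h$, and it remains to normalise $h$.
\end{proof}

The next proof adapts the classical argument for the uniqueness of positive harmonic functions of a recurrent Markov chain.

\begin{lemma}\label{disjoint}
Let $L$ be as in Lemma~\ref{atom}, let $\sigma$ be any tempered Koopman representation, and let $\xi\geq0$ be an $L$-invariant unit vector. Then $(\sigma(s)\xi|\xi)=0$ for all $s\notin L$.
\end{lemma}
\begin{proof}
Let $P_n(w,w')$, for $w,w'\in\Gamma/L$, be the matrix of $\varpi(a^n)$. Its entries are strictly positive. The positive and negative parts of a real fixed vector of $\varpi(a)$ are fixed, so each is zero or strictly positive. Hence no non-zero fixed vector is orthogonal to $h$, and so $P_n(w,w')\rightarrow h(w)h(w')$.

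Define a non-negative, symmetric, $\Gamma$-invariant kernel by $k(sL,tL)=(\sigma(s)\xi|\sigma(t)\xi)$, and let $g(w)=\sum_{w'}k(w,w')h(w')$. As $\sigma$ is tempered,
\[ \sum_{w'}k(sL,w')P_n(w',L)=(\sigma(s)\xi|\sigma(a^n)\xi)\leq1, \]
so $g\leq1/h(L)$ by Fatou's lemma. The invariance of $k$ gives $g(w)=\sum_{w'}P_n(w,w')g(w')$. By Fatou's lemma again, $g\geq\chi h$, where $\chi=\sum_wg(w)h(w)$. So $\chi$ is finite, and $\sum_w(g(w)-\chi h(w))h(w)=0$, which forces $g=\chi h$.

Thus $h$ is an eigenvector of $k$ with eigenvalue $\chi$, and by invariance so is each translate $h_t(w)=h(tw)$. Expanding the square, we find that
\[ \sum_{w,w'}k(w,w')h(w)h(w')\Big(\frac{h_t(w)}{h(w)}-\frac{h_t(w')}{h(w')}\Big)^2=\chi-2\chi+\chi=0. \]
So if $k(sL,L)>0$, then $h(tsL)=c\,h(tL)$ for all $t$, where $c=h(sL)/h(L)$. Taking the supremum over $t$ shows that $c=1$, and so $s\in L$ by \eqref{stab}.
\end{proof}

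\begin{proposition}\label{small}
Let $\Gamma$ be a countable non-amenable group, and let $\epsilon>0$. There is a non-negative $f\in\ell^1(\Gamma)$ with $\|\lambda(f)\|=1$ and $\beta(\lambda(f))<\epsilon$.
\end{proposition}
\begin{proof}
If $\beta(\lambda(a^n))\rightarrow0$, then we may take $f=a^n$. Otherwise, Lemma~\ref{limit} shows that Lemma~\ref{atom} applies, and we obtain a subgroup $L$. It has infinite index, since $\varpi$ is tempered and the trivial representation is not.

Let $N>\epsilon^{-2}$, choose $s_1,\ldots,s_N$ in distinct left cosets of $L$, and let $c=N^{-1/2}\sum_i\delta_{s_i}$. Let $b=\mu^*\mu$, where $\mu$ is a probability measure with support $L$, and put $f_n=cb^n$. Then $\|\lambda(f_n)\|\geq\|\varpi(f_n)\delta_L\|=1$, and the operators $\lambda(f_nf_n^*)$ decrease. Lemma~\ref{limit} gives a tempered Koopman representation $\sigma$ on some $L^2(X)$, and unit vectors $\xi,\eta$, with
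\[ \lim_n\beta(\lambda(f_n))\leq N^{-1/2}\sum_{i=1}^N\big\|P\big(\sigma(s_i)^*\xi\otimes\sigma(s_i)^*\eta\big)\big\|. \]
Here $P=\lim_j(\sigma\otimes\sigma)(b^j)$ is the projection onto the $L$-invariant vectors.

The $L$-invariant vectors of $L^2(X)$ form a separable closed sublattice, so some non-negative one has the largest possible support, say $Y$. By Lemma~\ref{disjoint}, the sets $s_iY$ are disjoint. If $F\in L^2(X\times X)$ is $L$-invariant, then so are the functions $x\mapsto\|F(x,\cdot)\|_2$ and $y\mapsto\|F(\cdot,y)\|_2$, and hence $F$ is supported in $Y\times Y$. Therefore
\[ \lim_n\beta(\lambda(f_n))\leq N^{-1/2}\sum_{i=1}^N\|1_{s_iY}\xi\|_2\,\|1_{s_iY}\eta\|_2\leq N^{-1/2}<\epsilon. \]
We take $f=f_n/\|\lambda(f_n)\|$ for large $n$.
\end{proof}

In particular, $T\mapsto R_T$ is not bounded below, so multiplication does not map the Banach space projective tensor square of $A(\Gamma)$ onto $A(\Gamma)$. For groups containing $\mathbb F_2$, this was shown by Runde in \cite{rundebi}.

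\subsection{Application to weakly almost periodic functionals}

In this subsection, $R$ is an open amenable normal subgroup of $G$, the group $\Gamma=G/R$ is countable and non-amenable, and $q:G\rightarrow\Gamma$ is the quotient map. Let $\mc U$ be the closed linear span of $A(G)\cdot VN(G)$, which contains $C^*_r(G)$. On a first reading one may take $G=\Gamma$, in which case the following map is the identity.

\begin{lemma}\label{theta}
There is a contraction $\theta:\mc U\rightarrow C^*_r(\Gamma)$ with $\theta(\lambda(f))=\lambda(q_*f)$ for $f\in L^1(G)$. Its restriction to $C^*_r(G)$ is a surjective $*$-homomorphism.
\end{lemma}
\begin{proof}
By Leptin's theorem, see \cite{kl}, $A(R)$ has an approximate identity of states $\omega_{\xi_i}$, with $\xi_i\in L^2(R)\subseteq L^2(G)$. Then $u\omega_{\xi_i}\rightarrow u1_R$ for each $u\in A(G)$. Choose $s_\gamma\in q^{-1}(\gamma)$, and define isometries $V_i:\ell^2(\Gamma)\rightarrow L^2(G)$ by $V_i\delta_\gamma=\lambda(s_\gamma)\xi_i$. For $T\in VN(G)$ and compactly supported $u\in A(G)$,
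\[ (V_i^*(u\cdot T)V_i\delta_\gamma|\delta_{\gamma'})=\ip{T}{u\,\omega_{\xi_i}(s_{\gamma'}^{-1}\,\cdot\,s_\gamma)}\rightarrow\ip{T}{u1_{q^{-1}(\gamma'\gamma^{-1})}}. \]
So $V_i^*(u\cdot T)V_i$ converges weak$^*$ to the finite sum $\sum_\gamma\ip{T}{u1_{q^{-1}(\gamma)}}\lambda(\gamma)$. Hence $\theta(x)=\lim_iV_i^*xV_i$ defines a contraction $\mc U\rightarrow C^*_r(\Gamma)$. For $f\in C_c(G)$, taking $u=1$ on the support of $f$ gives $\theta(\lambda(f))=\lambda(q_*f)$. The rest follows by continuity.
\end{proof}

\begin{lemma}\label{ranges}
There are $c_n\in C^*_r(G)$ with $\|c_n\|=\|\theta(c_n)\|=2$ and $\beta(c_n)\leq2^{-n}$, such that $c_n^*c_m=0$ for $n\neq m$.
\end{lemma}
\begin{proof}
Given $z\in C^*_r(G)$ with $\theta(z)\neq0$, we may multiply $z$ on the right by $g(z^*z)$, where $g(t)=\min(1,\|\theta(z)\|t^{-1/2})$. This reduces $\|z\|$ to $\|\theta(z)\|$, leaves $\theta(z)$ unchanged, and does not increase $\beta(z)$. We call this \emph{trimming}.

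For $\xi\in L^2(G)$, let $\xi'(\gamma)=\|1_{q^{-1}(\gamma)}\xi\|_2$. Then $\|\xi'\|_2=\|\xi\|_2$ and $|\omega_\xi|\leq\omega_{\xi'}\circ q$. Hence $\beta(\lambda(f))\leq\beta(\lambda(q_*f))$ for non-negative $f\in L^1(G)$. Lifting the functions of Proposition~\ref{small} to $G$, and trimming, we obtain $z_k\in C^*_r(G)$ with $\|z_k\|=\|\theta(z_k)\|=1$ and $\beta(z_k)\rightarrow0$. By \eqref{beta} and the density of $L^1(G)$, also $\beta(dz_k)\rightarrow0$ for every $d\in C^*_r(G)$.

Choose states $\phi_k$ of $C^*_r(\Gamma)$ with $\phi_k(\theta(z_kz_k^*))=1$. We may suppose that they converge weak$^*$ to a state $\phi$. As $\theta(z_kz_k^*)$ fixes the GNS vector of $\phi_k$, we have that
\[ \|\theta(dz_k)\|^2\geq\phi_k(\theta(d^*d))\rightarrow\phi(\theta(d^*d)) \qquad (d\in C^*_r(G)). \]
A non-amenable group has no non-zero finite-dimensional tempered representation, so the GNS representation $\pi_\phi$ has infinite-dimensional image. Hence some self-adjoint element of $C^*_r(G)$ has infinite spectrum under $\pi_\phi\theta$. Functional calculus then gives pairwise orthogonal self-adjoint $h_n\in C^*_r(G)$ with $\pi_\phi\theta(h_n)\neq0$. By cyclicity, there is $d_n\in h_nC^*_r(G)$ with $\phi(\theta(d_n^*d_n))>4$. For large $k$, depending on $n$, we have $\|\theta(d_nz_k)\|\geq2$ and $\beta(d_nz_k)\leq2^{-n}$. Scale $d_nz_k$ down and trim it to obtain $c_n$.
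\end{proof}

The next lemma is the only place where Arens regularity enters.

\begin{lemma}\label{arens}
Suppose that $A(\Gamma)$ is not Arens regular. Then there are a state $v$ of $C^*_r(\Gamma)$, normal states $u_n\in A(\Gamma)$, pairwise orthogonal self-adjoint contractions $y_n\in C^*_r(G)$, and $\delta>0$, such that $\ip{\theta(y_n)^2}{vu_n}>\delta$ for all $n$.
\end{lemma}
\begin{proof}
Suppose that multiplication by $v$ is weakly compact on $A(\Gamma)$, for each $v\in C^*_r(\Gamma)^*$. Given $T\in VN(\Gamma)$, choose a bounded sequence $(T_k)$ in the group ring which converges to $T$ in the strong$^*$ topology. By Akemann's theorem, \cite[Theorem~III.5.7]{tak}, the convergence is uniform on weakly compact subsets of $A(\Gamma)$, so $\|v\cdot T_k-v\cdot T\|\rightarrow0$. Let $m,m'\in VN(\Gamma)^*$ have restrictions $u,v$ to $C^*_r(\Gamma)$. Testing against point masses shows that $m'\cdot T=v\cdot T$, so the first Arens product satisfies
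\[ \ip{m\Box m'}{T}=\ip{m}{v\cdot T}=\lim_k\ip{uv}{T_k}. \]
This is symmetric in $m$ and $m'$, so $A(\Gamma)$ is Arens regular, a contradiction.

By linearity, there is thus a state $v$ of $C^*_r(\Gamma)$ for which the set of products $vu$, with $u$ a normal state, is not relatively weakly compact in $A(\Gamma)$. Using $\theta^*$, regard $A(\Gamma)$ as a closed subspace of $C^*_r(G)^*$. Pfitzner's theorem, \cite[Theorem~1]{pf}, says that a bounded set in the dual of a C$^*$-algebra is relatively weakly compact provided that every sequence of pairwise orthogonal self-adjoint contractions tends to $0$ uniformly on it. So we find $y_n$ and $u_n$ with $|\ip{\theta(y_n)}{vu_n}|$ bounded away from $0$. As $vu_n$ is a state, the Cauchy--Schwarz inequality gives the result.
\end{proof}

Recall that an infinite discrete group $\Gamma$ is \emph{ICC} if every conjugacy class other than $\{e\}$ is infinite. Then $VN(\Gamma)$ is a II$_1$ factor.

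\begin{theorem}\label{global}
Let $R$ be an open amenable normal subgroup of $G$ such that $\Gamma=G/R$ is countable, non-amenable and ICC, and suppose that $A(\Gamma)$ is not Arens regular. Then $\wap(A(G))$ is not an algebra. If $G$ is discrete, then some product of two elements of $\ap(A(G))$ lies outside $\wap(A(G))$.
\end{theorem}
\begin{proof}
Take $c_n$ from Lemma~\ref{ranges}, and $v,u_n,y_n,\delta$ from Lemma~\ref{arens}. Let $p_n\in VN(\Gamma)$ be the support projection of $\theta(y_n)$, and let $p_n'\neq0$ be the spectral projection of $\theta(c_n^*c_n)$ for $[1,4]$. The $p_n$ are orthogonal, so their traces tend to $0$. After passing to a subsequence of the pairs $(y_n,u_n)$, the trace of $p_n$ is at most that of $p_n'$. As $VN(\Gamma)$ is a factor, it contains a partial isometry $w$ with $w^*w=p_n$ and $ww^*\leq p_n'$. Then
\[ \ip{\,|\theta(c_n)w\theta(y_n)|^2}{vu_n}\geq\ip{\theta(y_n)^2}{vu_n}>\delta. \]
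The state $vu_n$ is normal. So, by Kaplansky's density theorem, the left side still exceeds $\delta$ when $w$ is replaced by $\theta(w_n)$, for a suitable contraction $w_n\in C^*_r(G)$. Put $t_n=c_nw_ny_n$. Then
\[ \|t_n\|\leq2, \qquad \beta(t_n)\leq2^{-n}, \qquad \|v\cdot\theta(t_n^*t_n)\|>\delta, \]
and $t_n^*t_m=t_nt_m^*=0$ for $n\neq m$.

For $\alpha\in\ell^\infty$, the sum $T_\alpha=\sum_n\alpha_nt_n$ therefore converges strongly, with $\|T_\alpha\|\leq2\|\alpha\|_\infty$. By \eqref{beta}, the sum $R_{T_\alpha}=\sum_n\alpha_nR_{t_n}$ converges in norm. So Lemma~\ref{basic}(1) shows that $T_\alpha\in\wap(A(G))$, and that $T_\alpha\in\ap(A(G))$ if $G$ is discrete. Let $T_1$ correspond to the constant sequence $1$, and suppose, towards a contradiction, that $T_1^*T_\alpha\in\wap(A(G))$ for every $\alpha$.

Choose a net of normal states $v_i\in A(G)$ converging weak$^*$ to $v\circ q$ in $C^*_r(G)^*$. For $T\in\wap(A(G))$, let $\Psi(T)$ be the weak limit of $v_i\cdot T$ along a fixed ultrafilter refining the order filter. Then $\Psi:\wap(A(G))\rightarrow\mc U$ is a linear contraction. For $x\in C^*_r(G)$, we have $\Psi(x)=(v\circ q)\cdot x$, and so $\theta\Psi(x)=v\cdot\theta(x)$. Consider the bounded linear map
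\[ \ell^\infty\rightarrow C^*_r(\Gamma), \quad \alpha\mapsto\theta\Psi(T_1^*T_\alpha). \]
By Grothendieck's results in \cite{groth}, a bounded linear map from $\ell^\infty$ to a separable space is weakly compact, and takes weakly null sequences to norm null sequences. But our map takes the $n$th unit vector to $v\cdot\theta(t_n^*t_n)$, which has norm greater than $\delta$. This is the required contradiction.
\end{proof}

\section{The converse to Hu's theorem}\label{sec:main}

\begin{definition}
A locally compact group is \emph{exceptional} if it has an open subgroup $G_1$, with an open amenable normal subgroup $R$, such that $G_1/R$ is infinite and $A(G_1/R)$ is Arens regular.
\end{definition}

By \cite{lw} and \cite{forrest}, such a quotient $G_1/R$ has no infinite amenable subgroup, so it is a non-amenable torsion group. In particular, amenable groups are not exceptional. No exceptional group is known.

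\begin{theorem}\label{main}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $\wap(A(G))$ is an algebra, then $G$ has an open abelian subgroup.
\item If $G$ is not exceptional, then $\wap(A(G))$ is a C$^*$-subalgebra of $VN(G)$ if and only if $G$ is amenable and has an open abelian subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem~\ref{local}, and the ``if'' direction of (2) is Hu's theorem, \cite{hu}. It remains to treat a non-amenable, non-exceptional group $G$ with an open abelian subgroup $H$.

The elements with open centraliser form a normal subgroup $Q$, which contains $H$ and so is open. If $Q$ is amenable, put $G'=G$ and $R'=Q$. If not, then as amenability passes to directed unions of open subgroups, some subgroup $G'$ generated by $H$ and finitely many elements of $Q$ is non-amenable. Its centre is open, and we take this as $R'$. In both cases $R'$ is amenable, and $G'/R'$ is discrete and non-amenable.

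Choose a finitely generated non-amenable subgroup $G_1/R'$ of $G'/R'$, and let $R/R'$ be its largest amenable normal subgroup. Then $R$ is open and amenable, while $\Gamma=G_1/R$ is countable and non-amenable, with no non-trivial amenable normal subgroup. The finite conjugacy classes of any discrete group make up an amenable normal subgroup, so $\Gamma$ is ICC. As $G$ is not exceptional, $A(\Gamma)$ is not Arens regular. By Theorem~\ref{global}, $\wap(A(G_1))$ is not an algebra, and by Lemma~\ref{basic}(2), neither is $\wap(A(G))$.
\end{proof}

An infinite discrete group with Arens regular Fourier algebra would be non-amenable, and its weakly almost periodic functionals would form an algebra. Hence the equivalence in (2) holds for \emph{all} locally compact groups if and only if there is no such group. The next two corollaries do not depend on this question.

\begin{corollary}
For an amenable group $G$, $\wap(A(G))$ is a C$^*$-algebra if and only if $G$ has an open abelian subgroup. For an almost connected group $G$, and in particular for a compact group, $\wap(A(G))$ is a C$^*$-algebra if and only if $G$ is virtually abelian.
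\end{corollary}
\begin{proof}
Open subgroups of an almost connected group have finite index. So neither kind of group is exceptional, and for the second kind \eqref{hucond} means that $G$ is virtually abelian.
\end{proof}

\begin{corollary}
For a countable ICC group $\Gamma$, $\wap(A(\Gamma))$ is a C$^*$-algebra if and only if $\Gamma$ is amenable or $\wap(A(\Gamma))=VN(\Gamma)$. If a locally compact group $G$ contains a discrete copy of $\mathbb F_2$, then neither $\wap(A(G))$ nor $\ap(A(G))$ is an algebra.
\end{corollary}
\begin{proof}
The first claim follows from Hu's theorem and Theorem~\ref{global} with $R$ trivial. The group $\mathbb F_2$ is non-amenable and ICC, and $A(\mathbb F_2)$ is not Arens regular, as $\mathbb F_2$ contains $\mathbb Z$. So the second claim follows from Theorem~\ref{global} and Lemma~\ref{basic}(2).
\end{proof}

For a discrete amenable group, $\ap(A(G))=\wap(A(G))=C^*_r(G)$, see \cite{gran}. Using the last assertion of Theorem~\ref{global} in the proof of Theorem~\ref{main}, we obtain the following.

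\begin{corollary}
For a discrete group $G$ which is not exceptional, $\ap(A(G))$ is a C$^*$-algebra if and only if $G$ is amenable.
\end{corollary}

\end{document}
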